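# Holding current and lifetimes of the two conductivity states in the cascade model of PVC composite films

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The cascade model of conductivity switching in PVC composite films is made quantitative and solved for a long channel of non-identical insulating gaps, with the ballast resistor and the film capacitance included. The exponential orders of the lifetimes of both states are found exactly, together with the voltage window in which both are long-lived. The usual explanation of the stability of the conducting state holds only above a holding current. For slow gaps this current is the capacitance times the sum, over the gaps, of opening rate times breakdown voltage. An explicit lower bound on the lifetime is obtained that holds for any number of gaps and any field distribution. The conducting state is predicted to carry voltage spikes and to have negative differential resistance. Numerical estimates are given, but no fit to experiment is attempted.

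## 1. Introduction

Polymer films that switch reversibly between insulating and conducting states are of interest as memory cells and sensors [4]. The effect is unusually large in partly dehydrochlorinated PVC, where conjugated fragments are separated by insulating gaps. Vlasov and co-workers observed spontaneous jumps between a low-conductivity state (LCS) and a high-conductivity state (HCS), and explained them by a cascade model [1–3]. In that model the closing of one gap raises the field in the others. The HCS is stable because a gap that reopens receives the whole voltage and breaks down again. The model is qualitative: it gives neither the lifetimes nor the range of bias in which both states exist.

Several related problems have quantitative solutions. Dowling, Slipko and Pershin found the mean one-way switching time of identical stochastic switches in series [5]. Slipko and Pershin extended the master equation to circuits with capacitors and solved limiting cases for one switch [6]. Erdmann and Schwarz found the lifetime of identical bonds that share a load and can rebind [7]. Repeated rupture and reconnection of a filament has been treated as a renewal process [8]. Holding currents have been derived from filament thermodynamics [9] and from heat balance [10], and the oscillations of a threshold element shunted by a capacitor are classical [11].

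To our knowledge, the lifetimes have not been found when disorder, transitions in both directions and recharging of the film are present together. This is done below. The mathematical methods come from the large-deviation theory of queues with many sources [12], where the probability of staying above a curve has been studied for Gaussian inputs [13].

## 2. Experimental data and the model of a conducting channel

The following observations are reported in [1].

- The resistance jumps by up to twelve orders of magnitude at constant bias.
- The current flows in a few narrow channels.
- The transitions are much shorter than the lifetimes, which range from seconds to days.
- The HCS can persist without bias.
- Reversible "soft" breakdown occurs at about 30 V/µm.

We consider one channel with $N$ gaps of widths $d_i$. Let $X_i=1$ if gap $i$ is open (insulating) and $X_i=0$ if it is closed. The model has three assumptions.

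First, a closed gap opens at rate $b_i$, and an open gap closes spontaneously at rate $a_i$, independently of the other gaps. In the chemical picture of [1,3], $b_i$ is the rate at which trapped HCl returns to the chain.

Second, as in Eq. (3) of [1], the film voltage $V$ produces the same field in all open gaps:

$$E=\frac{V}{\sum_i d_iX_i}=E_c\frac VW,\qquad W=\sum_i v_iX_i,\qquad v_i=E_cd_i. \tag{1}$$

Here $E_c$ is the soft-breakdown field. When $V\ge W$, all open gaps close and the film discharges. Both processes are taken as instantaneous.

Third, a source $U$ feeds the film through a ballast $R$, and the film and leads have capacitance $C$. The capacitance is the ingredient absent from [1]. We write $\tau=RC$ and $I=U/R$, and neglect both the resistance of the closed channel and leakage through open gaps.

A closed channel thus has $V=0$ and conducts for an exponential time of mean $1/\Lambda$, where $\Lambda=\sum b_i$. This is also its retention time without bias. Then one gap opens, and an *interruption* begins. Counting time from this moment, the voltage and the duration $T$ of the interruption are

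$$V(t)=Ug(t),\qquad g(t)=1-e^{-t/\tau},\qquad T=\inf\{t:\ W(t)\le V(t)\}. \tag{2}$$

In (2) the $X_i(t)$ evolve freely with rates $a_i,b_i$. Successive interruptions are independent.

For long channels we put $U=Nu$ and keep $u$ and $\tau$ fixed. The triples $(v_i,a_i,b_i)$ lie in a fixed compact subset of $(0,\infty)^3$. Their empirical distribution converges to a limit, otherwise arbitrary, whose averages are written $\langle\cdot\rangle$. With $k=a+b$ and $p=b/k$, define

$$m(t)=\langle vp(1-e^{-kt})\rangle,\qquad u_b=\langle vp\rangle,\qquad u_h=\inf_{t>0}\frac{m(t)}{g(t)}\le u_b. \tag{3}$$

The function $m(t)$ is the limiting mean of $W(t)/N$.

For $u<u_b$, fix a time $t_0$ with $m(t_0)>u$. An interruption longer than $t_0$ is an episode of the LCS, and its duration is $\Theta_L$. The interval between two such episodes is an episode of the HCS, and its duration is $\Theta_H$. The limits found below do not depend on the choice of $t_0$.

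## 3. Analysis of the switching mechanism

Let $X(t)$ describe one gap that is closed at $t=0$. Define

$$s_H(u)=\sup_{\mu}\Big\{u\int g\,d\mu-\Big\langle\ln\mathbb E\exp\Big(v\int X\,d\mu\Big)\Big\rangle\Big\}, \tag{4}$$

$$s_L(u)=\sup_{\theta\ge0}\big\{-\theta u-\langle\ln(1-p+pe^{-\theta v})\rangle\big\}. \tag{5}$$

In (4), $\mu$ ranges over finite nonnegative measures on $[0,t_0]$.

**Main result.** *As $N\to\infty$, the following statements hold.*

1. *For $0<u<u_b$,*
$$N^{-1}\ln\mathbb E\Theta_H\to s_H,\qquad N^{-1}\ln\mathbb E\Theta_L\to s_L.$$
*For $u>u_b$ there is no long-lived LCS.*

2. *For $0<u<u_b$ one has $s_L>0$, while $s_H>0$ if and only if $u>u_h$. In the window $u_h<u<u_b$, the ratio $\Theta_H/\mathbb E\Theta_H$ converges to the unit exponential law, and $N^{-1}\ln\Theta_L\to s_L$ in probability.*

3. *The window is nonempty if and only if $k\tau<1$ for a positive fraction of the gaps. If $k\tau\le1$ for all gaps ("slow gaps"), its lower edge is, to leading order in $N$, the holding current*

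$$I_h=CE_c\sum_i b_id_i. \tag{6}$$

Inside the window both lifetimes are exponentially large in $N$, whereas the film voltage changes on the time scale $\tau$ or faster.

The derivation uses two standard facts. The first is the FKG inequality [14]: events that are favoured by opening gaps are positively correlated. It applies because each two-state transition matrix has the positive determinant $e^{-kt}$, so the joint laws at finitely many times satisfy the FKG lattice condition. Since the paths are step functions, it extends to events on time intervals.

The second concerns any other law $Q$ for the path of a gap, with relative entropy $H(Q)$ with respect to the true law [15]. For bounded $Y$ and any event $B$,

$$\ln\mathbb Ee^{Y}\ge\mathbb E_QY-H(Q),\qquad Q(B)\le\frac{H(Q)+\ln2}{\ln(1/\mathbb P(B))}. \tag{7}$$

We allow $Q$ to depend on $(v,a,b)$. Inserting the first inequality into (4) gives

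$$s_H(u)\le\langle H(Q)\rangle\quad\text{whenever}\quad\langle v\,\mathbb E_QX(t)\rangle\ge ug(t)\ \text{ on }[0,t_0]. \tag{8}$$

**Lifetime of the HCS.** Let $q=\mathbb P(T>t_0)$. The event $T>t_0$ implies $\int W d\mu\ge\int Vd\mu$. The exponential Chebyshev inequality therefore gives

$$q\le\exp\Big(v_{\max}\mu([0,t_0])-\int Vd\mu\Big)\prod_i\mathbb E\exp\Big(v_i\int X_i\,d\mu\Big). \tag{9}$$

In the product all gaps start closed, and the term with $v_{\max}$ accounts for the gap that opened first. Hence $\limsup N^{-1}\ln q\le-s_H(u)$.

For the opposite bound, we first note that $s_H$ is continuous on $0<u<\langle v\rangle$. It is convex, being a supremum of linear functions. It is finite by (8), applied to gaps that open at rate $1/\tau$ and never close.

Fix $u'\in(u,\langle v\rangle)$ and a small $\delta>0$. We treat the intervals $[\delta,t_0]$ and $[0,\delta]$ separately.

On the first interval, take a grid $t_r=rh$, $r=1,\dots,n$, with $nh=t_0$. Over $\theta_r\ge0$, maximize

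$$F(\theta)=u'\sum_r\theta_rg(t_r)-\Big\langle\ln\mathbb E\exp\Big(v\sum_r\theta_rX(t_r)\Big)\Big\rangle .$$

A gap is open at all grid times with probability bounded below. Thus $F\le\mathrm{const}-(\langle v\rangle-u')\sum\theta_r$, and the maximum is attained.

Let $Q$ be the true law reweighted by $\exp(v\sum\theta_rX(t_r))$ at the maximizer and normalized. The conditions for a maximum are

$$\langle v\,\mathbb E_QX(t_r)\rangle\ge u'g(t_r),$$

with equality where $\theta_r>0$. They give $\langle H(Q)\rangle=F(\theta)\le s_H(u')$.

Under the true law, a gap closes in a given grid interval with probability at most $a_{\max}h$. By (7), the mean fraction of gaps that do so under $Q$ is at most

$$\varepsilon(h)=\frac{s_H(u')+\ln2}{\ln(1/(a_{\max}h))},$$

which tends to zero with $h$. Choose $h<\delta/2$ so small that

$$(u'-u)\,g(\delta/2)>uh/\tau+v_{\max}\varepsilon(h).$$

The margin at each grid time $t_r\ge\delta/2$ then exceeds both the rise of $V$ and the loss of $W$ before the next grid time. By the law of large numbers, the event $B=\{W>V\text{ on }[\delta,t_0]\}$ has $Q$-probability tending to one. Also, $N^{-1}$ times the total log-likelihood ratio converges in $Q$-probability to $\langle H(Q)\rangle$. Therefore

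$$\mathbb P(B)\ge e^{-Ns_H(u')-o(N)}.$$

Starting with one gap open can only increase this probability.

On the initial interval, use $M=\lfloor\delta/\ell\rfloor$ consecutive slots of length $\ell=v_{\min}\tau/U$. For small $\delta$, $M\le N/2$. Suppose that one new gap opens in each slot and no other transition occurs before $\delta$. Since $V(t)\le Ut/\tau$, the event $A=\{W>V\text{ on }[0,\delta]\}$ then holds. There are at least $(N/2)^M$ ordered choices of the gaps, and they define disjoint events. Hence

$$\mathbb P(A)\ge(Nb_{\min}\ell/2)^Me^{-Nk_{\max}\delta}\ge e^{-cN\delta}.$$

Here $c$ is independent of $N$ and $\delta$, because $N\ell$ is constant.

Given the first gap, FKG yields $\mathbb P(A\cap B)\ge\mathbb P(A)\mathbb P(B)$. Letting $N\to\infty$, and then $\delta\to0$ and $u'\to u$, we obtain

$$N^{-1}\ln q\to-s_H(u). \tag{10}$$

An episode of the HCS contains a geometric number of conducting periods, with mean $1/q$. They are separated by interruptions of length at most $t_0$, so

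$$\frac1{\Lambda q}\le\mathbb E\Theta_H\le\frac{\Lambda^{-1}+t_0}{q}. \tag{11}$$

Equations (10) and (11) prove the first limit in statement 1.

If $s_H>0$, the number of cycles is exponentially large. The ratio of the variance of one cycle to its squared mean is only $O(N^2)$. By Chebyshev's inequality, $\Theta_H$ is asymptotically the number of cycles times the mean cycle length. A geometric variable with diverging mean, divided by that mean, tends to the unit exponential law. This proves the law stated for $\Theta_H$.

**Lifetime of the LCS.** We use Cramér's theorem for independent summands [15]. Suppose that the gaps are open with probabilities $\tilde p$ and that $0<\tilde u<\langle v\tilde p\rangle$. Then $-N^{-1}\ln\mathbb P(W\le N\tilde u+O(1))$ converges to expression (5) evaluated at $\tilde u,\tilde p$. This limit is positive and continuous in both arguments.

Fix $0<\epsilon<s_L$ and put $t_1=e^{N(s_L-\epsilon)}$. To enter the set $\{W\le U\}$, a gap must close from a configuration with $W\le U+v_{\max}$. Thus

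$$\mathbb P\Big(\min_{[t_0,t_1]}W\le U\Big)\le\mathbb P(W(t_0)\le U)+Na_{\max}\int_{t_0}^{t_1}\mathbb P(W(t)\le U+v_{\max})\,dt .$$

For an upper bound we may start with all gaps closed. Then $\tilde p=p(1-e^{-kt})$ increases with $t$. The first term and the integrand are exponentially small because $m(t_0)>u$. After a sufficiently large fixed time, the integrand is below $e^{-N(s_L-\epsilon/2)}$. The right side therefore tends to zero, uniformly in the choice of the first gap. FKG now gives

$$\mathbb P(T>t_1\mid T>t_0)\to1 .$$

This also shows that the exponent in (10) is independent of $t_0$.

Conversely, start from any configuration and wait a fixed time $t_2$. Each gap is then open with probability at most $p+(1-p)e^{-kt_2}$, and $V\ge Ug(t_2)$. For large $t_2$, Cramér's theorem shows that $W\le V$ with probability at least $e^{-N(s_L+\epsilon)}$. Repeating this trial gives

$$\mathbb E\Theta_L\le t_0+t_2e^{N(s_L+\epsilon)}.$$

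Together with Markov's inequality, the two bounds prove the claims about $\Theta_L$. If $u>u_b$, the same trial succeeds with probability tending to one, so no long-lived LCS exists.

**The window and the holding current.** The expression in (5) vanishes at $\theta=0$ and has slope $u_b-u$ there. Hence $s_L>0$.

If $u\le u_h$, the true law is admissible in (8), and $s_H=0$. If $u>u_h$, then $m(t)<ug(t)$ for some $t$, necessarily smaller than $t_0$. A small point mass at this $t$ makes (4) positive. This completes statement 2.

Next,

$$u_bg(t)-m(t)=\langle vp\,(e^{-kt}-e^{-t/\tau})\rangle .$$

This is never positive if $k\tau\ge1$ for almost all gaps. Otherwise it is positive at large $t$, which is the condition $u_h<u_b$.

For slow gaps, concavity gives $1-e^{-kt}\ge k\tau\,g(t)$, and the ratio of the two sides tends to one as $t\to0$. Thus $u_h=\tau\langle vb\rangle$. Multiplying by $N/R$ gives (6) and completes the proof.

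Equation (6) has a simple meaning. Opening gaps raise the breakdown voltage of the channel at the mean rate $\sum b_iv_i$, while the source raises the film voltage at the rate $I/C$. The HCS is protected only if the second rate is larger. The stability argument of [1] corresponds to $C\to0$, where $I_h$ vanishes.

**Explicit lifetimes.** Put $j=I/(C\sum b_iv_i)$, which is $I/I_h$ for slow gaps. Assume $j>1$ and let $t_*=\tau\ln j$. The condition $m(t_0)>u$ forces $t_0>j\tau>t_*$.

Attach to each gap a Poisson clock of rate $b_i$, whose rings open the gap if it is closed. Apart from the first gap, $X_i(t)$ is at most the number of rings before $t$. Repeat the derivation of (9) with these counts, writing $\theta(t)=\mu([t,t_*])$. For every $N$ and every nonincreasing $\theta\ge0$, the result is

$$\mathbb P(T>t_*)\le\exp\Big\{v_{\max}\theta(0)-\int_0^{t_*}\Big[\theta\dot V-\sum_ib_i(e^{v_i\theta}-1)\Big]dt\Big\}. \tag{12}$$

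Convexity gives $e^{v_i\theta}-1\le(v_i/v_{\max})(e^{v_{\max}\theta}-1)$. Choose $e^{v_{\max}\theta}=z=je^{-t/\tau}$. The integral is then at least

$$\frac{U}{jv_{\max}}\int_1^j\Big(\ln z-1+\frac1z\Big)dz .$$

With (11), this gives

$$\mathbb E\Theta_H\ge\frac1{j\Lambda}\exp\Big[\frac{U}{v_{\max}}f(j)\Big],\qquad f(j)=\Big(1+\frac1j\Big)\ln j-2\Big(1-\frac1j\Big). \tag{13}$$

Bound (12) does not need the uniform field (1). Suppose only that gap $i$ opens at a rate at most $b_i$ and cannot sustain a voltage $v_i$. The voltages along the channel add up to $V$, so $V<W$ throughout an interruption. This and the clocks are all that the derivation used. Thus (12) bounds the probability that an interruption survives for any three-dimensional field distribution and any field dependence of the closing rates.

The exponent becomes explicit for arbitrary disorder when the circuit is fast, that is, when $\tau\to0$ at fixed $j$. Then $U$ lies far below the breakdown voltage, as in [1]. In this limit

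$$\frac{s_H}{\tau}\to\int_1^j\frac{J(z)}z\,dz,\qquad J(z)=\max_{\theta\ge0}\big[z\theta\langle vb\rangle-\langle b(e^{v\theta}-1)\rangle\big]. \tag{14}$$

To prove (14), let $\theta(t)$ be the maximizer at $z=je^{-t/\tau}$ for $t\le t_*$, and zero afterwards. Equations (10) and (12) give the lower bound.

For the upper bound take $t_0=2j\tau$, and let $Q$ multiply the opening rate by $w(t)=(1+\eta)e^{v\theta(t)}$, with $\eta>0$. Since $\langle vbe^{v\theta}\rangle\ge u\dot g$,

$$\langle v\,\mathbb E_QX(t)\rangle\ge(1+\eta)(1-O(\tau))\,ug(t).$$

So $Q$ is admissible in (8) for small $\tau$. Its mean entropy is at most

$$\int_0^{t_0}\langle b(w\ln w-w+1)\rangle\,dt=\tau\Big[\int_1^j\frac{J(z)}z\,dz+O(\eta)\Big].$$

Letting $\eta\to0$ proves (14).

For equal widths and arbitrary rates, (14) reads $Ns_H\simeq(U/v)f(j)$. The exponent in (13) therefore cannot be improved. For any disorder, the integral in (14) starts cubically at the holding current, as $\langle vb\rangle^2(j-1)^3/(6\langle v^2b\rangle)$.

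**Unequal breakdown fields.** Keep the uniform field, but let gap $i$ close when it reaches an individual threshold $E_i$. Partial cascades are now possible. Suppose that the gaps are slow and that $(d_i,a_i,b_i,E_i)$ are drawn independently from one distribution with compact support in $(0,\infty)^4$. Then

$$I_h=C\max_E\Big[E\sum_{i:\,E_i\ge E}b_id_i\Big]. \tag{15}$$

This is Daniels' formula for the strength of a fibre bundle [16], with weights $b_id_i$.

Suppose first that $I/I_h$ tends to a limit below one. Choose a fixed $E$ that nearly attains the limiting maximum, and let $G=\{i:E_i\ge E\}$. With probability bounded below, the first gap belongs to $G$. No gap of $G$ breaks down while $V<E\sum_Gd_iX_i$. The interruption therefore lasts at least as long as in model (1) for $G$ alone, with $E_c=E$. That model is below its holding current, so an exponentially long interruption has probability $e^{-o(N)}$.

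Suppose now that the limit is above one. Let $Y_i$ indicate that gap $i$ was the first gap or that its clock has rung by time $t$. During an interruption all open gaps have thresholds above the current field, so

$$V(t)\le\max_E\,E\sum_{E_i\ge E}d_iY_i .$$

The maximum is attained at one of the $N$ thresholds. Each candidate has mean at most $I_ht/C+O(1)$, while $V(t)=(It/C)(1-O(t))$. For small fixed $t$, Hoeffding's inequality and a union bound give $\mathbb P(T>t)\le e^{-cN}$. The HCS is then exponentially long-lived, which proves (15).

**Voltage spikes in the HCS.** Return to model (1), with slow gaps and fixed $j>1$. On the time scale $1/N$, the openings converge to a Poisson process, the few open gaps have no time to close, and $V$ rises linearly.

An interruption thus converges to a busy period of an M/G/1 queue. The service time is $\sigma=Cv_i/I$ with probability $b_i/\Lambda$, and the load is $1/j$. The clock bound gives $\mathbb P(T>t)\le c_1e^{-c_2Nt}$ on a fixed initial interval. Hence the moments of the short interruptions converge as well.

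The first two moments of the busy period are $\mathbb E\sigma/(1-1/j)$ and $\mathbb E\sigma^2/(1-1/j)^3$ [17]. A cycle has mean length $\Lambda^{-1}+\mathbb ET$ and mean voltage integral $(I/2C)\,\mathbb ET^2$. The fraction $\phi$ of the HCS spent in interruptions and the mean film voltage $\bar V$ are therefore, as $N\to\infty$,

$$\phi=\frac{I_h}{I},\qquad \bar V=\frac{CI\sum_ib_iv_i^2}{2(I-I_h)^2}. \tag{16}$$

The HCS should show sawtooth spikes of slope $I/C$. Their duty cycle measures $I_h$ without waiting for the state to decay. The mean voltage decreases as the current increases.

**Numerical estimates.** We take $U=10$ V, $I=10^{-5}$ A and $E_c=30$ V/µm from [1]. For illustration we assume gaps of 10 nm and $C=300$ pF, which corresponds to about 1 cm² of a 10 µm film. Then $v=0.3$ V, $\tau=0.3$ ms and $1/(j\Lambda)=9$ µs. Equation (13) gives the following values.

| $I/I_h$ | Retention without bias, $1/\Lambda$ | Lower bound on the mean HCS lifetime |
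|---|---|---|
| 4 | 36 µs | 0.02 s |
| 6 | 54 µs | 12 s |
| 8 | 72 µs | 50 min |
| 10 | 90 µs | 4 days |

A change of less than a factor of two in $\sum b_id_i$ moves the bound from seconds to days, the range reported in [1].

The formulas also restrict the interpretation of those experiments. A channel with one minute of memory has $I_h=1.5$ pA, and it would essentially never return to the LCS under this bias. By (16), a channel with an apparent resistance of 1 Ω has $j>10^4$ and would not return either. If a single such channel does return within seconds, then one of its gaps must sustain a large part of $U$, or the gaps must open collectively or much faster under bias.

## 4. Conclusion

The qualitative cascade picture of [1–3] has been turned into a model with exact lifetime exponents (4) and (5) and an exact bistability window, for arbitrary bounded disorder. Its stabilizing mechanism works only above a holding current, given for slow gaps by (6) or, with unequal breakdown fields, by (15). Below that current, the gaps reopen faster than the film can recharge.

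The results assume one channel of independent gaps with constant rates. They determine the exponential order of the lifetimes, but not the prefactors. Whether PVC films satisfy these assumptions remains an experimental question. A direct test is to connect a capacitor across the sample: the holding current and the duty cycle of the spikes should grow in proportion to the total capacitance, while the retention time without bias should stay the same.
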